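# Quantum Horizons at Roots of Unity and Finite N Effects in AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the cutoff on single-trace chiral primaries of $\mathcal N=4$ super Yang-Mills comes from replacing $S^5$ by a quantum sphere at a root of unity. We determine which homogeneous horizons admit such a replacement. For any compact semisimple group, every large-level limit of quantum homogeneous spaces is an algebra of matrix-valued functions on a finite cover of a conjugacy class of Lie algebra automorphisms. Up to covering, every such class occurs. Thus $S^4$, $S^5$, $S^7$, $S^5/Z_3$ and $T^{1,1}$ can be quantized in this way. The spaces $Q^{111}$, $M^{111}$, $N^{010}$, $V_{5,2}$ and the squashed $S^7$ cannot, even at the level of the Kaluza-Klein spectrum. For $S^5$, the $SO_q(6)$ relations define a unique algebra with modes $l\le N$, while the $SU_q(3)$ relations define zero.

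## 1. Introduction and summary

Type IIB string theory on $AdS_5\times S^5$ with $N$ units of flux is dual to $\mathcal N=4$ super Yang-Mills with $N$ colours [1]. Supergravity has infinitely many Kaluza-Klein (KK) modes. The gauge theory has independent single-trace chiral primaries only up to dimension $N$, an instance of the stringy exclusion principle [2].

Jevicki and Ramgoolam suggested that such cutoffs reflect a $q$-deformation of spacetime with $q$ a root of unity [3]. Ho, Ramgoolam and Tatar applied this to $S^5$ [4]. They found a hidden $SO_q(6)$ symmetry of $SU_q(3)/SU_q(2)$, which is now known to extend to all odd spheres [5]. From the list of surviving representations they argued that the spectrum stops at $N$ when $q=e^{i\pi/(N+4)}$. They also asked whether the construction extends to other quotients of $S^5$ and to the $AdS_4$ and $AdS_7$ backgrounds.

We answer this question for homogeneous horizons. Let $G$ be compact, simply connected and semisimple. By a quantum homogeneous space we mean an associative algebra of modes in the root-of-unity fusion category of $G$, with one constant mode and a nondegenerate pairing. For an automorphism $\tau$ of $\mathfrak g$, let $G^\tau$ be the fixed subgroup, and let $Z_G(\tau)$ consist of the elements whose adjoint action commutes with $\tau$. The group $G^\tau$ is connected [6] and has finite index in $Z_G(\tau)$. The space $G/G^\tau$ is a twisted conjugacy class.

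**Main result.** *Let the levels of the simple factors of $G$ tend to infinity with bounded ratios.*

*(a) Every sequence of quantum homogeneous spaces has a subsequence converging to*
$$\mathrm{Ind}_H^G\,\mathrm{End}(E)=\{f:G\to \mathrm{End}(E)\ |\ f(gh)=h^{-1}f(g)h,\ h\in H\},\tag{1.1}$$
*where $G^\tau\subset H\subset Z_G(\tau)$ for some $\tau$, and $E$ is an irreducible projective representation of $H$. In particular, a commutative limit is a finite quotient of a twisted conjugacy class.*

*(b) Every $\tau$ occurs, with $H=G^\tau$, provided the levels agree on the factors permuted by $\tau$. If $\pi_1(G^\tau)$ has no torsion, the limit can be taken to be $C(G/G^\tau)$.*

The new content is mainly (a). Twisted conjugacy classes are familiar as world-volumes of WZW branes, and algebras of the form (1.1) were found there by starting from a chosen gluing automorphism [7,8]. Wenzl constructed several families rigorously, including those underlying $SU(4)/Sp(2)$ and $SU(3)/SU(2)$ [9]. These constructions do not show that nothing else is possible. The classification of quasi-Poisson homogeneous spaces [10] suggests the answer if commutators are assumed to be of order $1/k$, but we make no assumption on them. Gannon restricted the commutative algebras at large level for simple $\mathfrak g$ [11], and Edie-Michell and Gannon classified the large-level module categories for $\mathfrak{sl}_N$ [12]. Our argument covers all semisimple $\mathfrak g$ and needs neither classification.

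We borrow two ideas. One is the combination of Ocneanu's bound on twists with Galois symmetry [11,13]. The other is the description of branes by a solution of the reflection equation [14].

Sections 2 and 3 set up the problem and derive the cutoff for spheres from their defining relations. Section 4 proves the main result, and section 5 applies it to Freund-Rubin horizons.

## 2. Truncation of chiral primary operators and of Kaluza-Klein modes

The single-trace chiral primaries of dimension $l$ in the $U(N)$ theory fill the traceless symmetric representation $V_l$ of $SO(6)$. The highest weight vector is $\mathrm{tr}\,(\Phi^1+i\Phi^2)^l$. These traces are algebraically independent for $l\le N$, and they generate the higher ones by the Cayley-Hamilton theorem. Together with the identity, the independent multiplets are
$$V_0\oplus V_1\oplus\cdots\oplus V_N .\tag{2.1}$$

The harmonics on $S^5$ with $l\le N$ do not close under multiplication. Nor do the higher harmonics form an ideal, since the relation $x\cdot x=1$ lowers $l$. So a list of surviving representations does not yet define a quantum space. One must show that they carry an associative product for the truncated tensor product. We will see that this is a strong condition.

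## 3. Non-commutative horizons

### 3.1 Preliminaries on fusion categories

Write $\mathfrak g=\bigoplus_i\mathfrak g_i$ with simple factors at levels $k_i$, and put $\kappa_i=k_i+h_i^\vee$. Let $\mathcal C$ be the corresponding fusion category of the quantum group. It is unitary and modular [15]. Its simple objects $V_\lambda$ have twists
$$\theta_\lambda=e^{2\pi i h_\lambda},\qquad h_\lambda=\sum_i\frac{(\lambda_i,\lambda_i+2\rho_i)}{2\kappa_i}.\tag{3.1}$$
We write $\beta$ for the braiding and $M$ for the double braiding. On $V_\nu\subset V_\lambda\otimes V_\mu$, the operator $M$ equals $\theta_\nu/\theta_\lambda\theta_\mu$.

A *quantum homogeneous space* is an algebra $A$ in $\mathcal C$ that contains $\mathbf 1$ exactly once, and for which the product followed by projection onto $\mathbf 1$ is a nondegenerate pairing. Giving $A$ is the same as giving an indecomposable semisimple module category $\mathcal M$ with a simple object $m$ [16]. The modes of $A$ in a representation $W$ are the morphisms $f:m\otimes W\to m$, and their product is composition. Both $A$ and $\mathcal M$ are automatically unitary [17].

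Simple objects $u$ of $\mathcal M$ have positive dimensions with $\dim_q(u\otimes V)=\dim_qu\,\dim_qV$. Closing the $V$ line gives a trace on $\mathrm{End}(u\otimes V)$, which we normalize by $\mathrm{tr}\,1=1$. Each simple summand has weight at least $(\dim_qV)^{-2}$ in this trace.

The functor $u\mapsto u\otimes V$ commutes with the action of $\mathcal C$ in two ways, by braiding over or under. Call the resulting module functors $\alpha^\pm_V$. They respect tensor products. A morphism $K:\alpha_V^+\to\alpha^-_{V'}$ is a family $K_u:u\otimes V\to u\otimes V'$, natural in $u$, such that
$$K_{u\otimes W}=\beta_{V',W}\,(K_u\otimes1)\,\beta_{W,V}.\tag{3.2}$$
The matrix $Z_{\lambda\mu}=\dim\mathrm{Hom}(\alpha^+_\lambda,\alpha^-_\mu)$ commutes with the modular matrices $S$ and $T$, and $Z_{00}=1$ [16,18].

### 3.2 The quantum sphere

Take $G=Spin(d)$ with $d\ge5$ and $k\ge2$. Put $q=e^{i\pi/(k+d-2)}$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$. Let $V=V_1$ be the vector representation, and let $V_{l,1}$ have Young diagram $(l,1)$. Then
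$$V_l\otimes V=V_{l-1}\oplus V_{l+1}\oplus V_{l,1}\quad(1\le l<k),\qquad V_k\otimes V=V_{k-1}.\tag{3.3}$$
The Weyl formula can be written as
$$\dim_qV_l=D_l+D_{l-1},\qquad D_l=\prod_{j=1}^l\frac{[j+d-2]}{[j]},\qquad D_{-1}=0 .\tag{3.4}$$
Note that $D_l>0$ for $0\le l<k$, while $D_k=0$.

Let $A_{d,k}$ be the algebra generated by coordinates $x$ in $V$, subject to the relations of [19]: the product $xx$ vanishes on $\Lambda^2V$, and $x\cdot x=1$.

We first bound its size by induction on the degree. Suppose that, modulo lower degrees, $x^l$ factors through $V_l$. Then $x^{l+1}$ factors through $V_l\otimes V$, and the radius relation makes the summand $V_{l-1}$ of lower degree. Modulo lower degrees, $x^{l+1}$ absorbs each elementary braiding as a factor $q$, so it absorbs $M$ as $q^{2l}$. On $V_{l,1}$, however, $M=q^{-2}\neq q^{2l}$. Only $V_{l+1}$ remains, and nothing remains when $l=k$. Hence $A_{d,k}$ is at most $F=V_0\oplus\cdots\oplus V_k$.

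Next we let $x$ act on $F$ from the right. Choose maps $V_l\otimes V\to V_{l+1}$ and $V_{l+1}\otimes V\to V_l$, for $l<k$, whose closed theta graph equals $D_l$. On $V_l$, the paths through $V_{l+1}$ and $V_{l-1}$ then contribute to $x\cdot x$ the scalars
$$\frac{D_l}{\dim_qV_l}=\frac{[l+d-2]}{[l+d-2]+[l]},\qquad \frac{D_{l-1}}{\dim_qV_l}=\frac{[l]}{[l+d-2]+[l]} .\tag{3.5}$$
They sum to $1$. At $l=k$ the first path is absent, and the relation survives because $D_k=0$.

By the fusion rules, $xx$ on $\Lambda^2V$ can only map $V_l$ to itself, and only for $0<l<k$. It vanishes if
$$\Big(\frac{D_l}{\dim_qV_{l+1}}\tilde P_++\frac{D_{l-1}}{\dim_qV_{l-1}}\tilde P_-\Big)\Big|_{V_l\otimes\Lambda^2V}=0,\tag{3.6}$$
where $\tilde P_\pm$ is the projector onto $V_{l\pm1}\subset V_l\otimes V$ with its last leg bent around. For generic $q$ the quantum sphere is $\bigoplus_{l\ge0}V_l$ [20]. There $x\cdot x=1$ and (3.4) force the theta graphs to equal $D_l$, so (3.6) holds. For $l<k$, the projectors and coefficients are continuous on $0<\arg q\le\pi/(k+d-2)$. Thus (3.6) also holds at our root of unity.

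So $F$ is an $A_{d,k}$-module generated by $V_0$. Together with the upper bound, this gives
$$A_{d,k}=V_0\oplus V_1\oplus\cdots\oplus V_k .\tag{3.7}$$
Multiplying any $V_l$ by $x$ repeatedly reaches $V_0$. The pairing is therefore nondegenerate, and there are no proper nonzero ideals. It follows that $A_{d,k}$ is a quantum homogeneous space, and that it is the only nonzero algebra generated by such coordinates.

### 3.3 Quantum sphere for $U(N)$ $\mathcal N=4$ SYM

For $d=6$ and $k=N$, (3.7) is exactly (2.1), at the value of $q$ proposed in [4]. The cutoff now follows from the defining relations.

The manifest $SU_q(3)$ description behaves differently. The sphere $SU_q(n)/SU_q(n-1)$ of [21] has coordinates $z$ in the fundamental representation and $\bar z$ in its dual. The product $zz$ vanishes on $\Lambda^2$, and $z\cdot\bar z=1$. Impose these relations in the fusion category of $SU(n)$ at level $k$.

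The same comparison of eigenvalues of $M$ shows that $z^l$ factors through the $l$-th symmetric power, so $z^{k+1}=0$. But contracting $z^{k+1}\bar z^{k+1}$ from the inside out gives $1$. The algebra is therefore zero at every level. The truncation of the sphere of [4] works only through its hidden symmetry.

## 4. Classical limits of quantum homogeneous spaces

### 4.1 Taking the limit

Consider a sequence of levels as in the main result, with quantum homogeneous spaces $(\mathcal M,m)$, and put $\hbar=1/\kappa_1$. Limits and bounds are understood along a fixed free ultrafilter. This amounts to passing to a subsequence.

For fixed weights, the Clebsch-Gordan data of $\mathcal C$ are continuous at $q=1$, so $\mathcal C$ tends to $\mathrm{Rep}\,G$ and $\beta$ tends to the flip. From (3.1),
$$\frac{M-1}{2\pi i\hbar}\to t=\sum_aT_a\otimes T_a,\tag{4.1}$$
where the Hermitian generators $T_a$ are orthonormal for a positive invariant form.

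The spaces $\mathrm{Hom}(m\otimes V,m\otimes W)$ have dimension at most $\dim_qV\dim_qW$, which is bounded. Bounded sequences of morphisms, modulo null sequences, therefore form a $C^*$-module category over $\mathrm{Rep}\,G$. By Tannaka-Krein duality [22], there is a $C^*$-algebra $\mathcal A$ with an ergodic $G$-action such that
$$\lim\mathrm{Hom}(m\otimes V,m\otimes W)=\big(\mathcal A\otimes\mathrm{Hom}_{\mathbb C}(V,W)\big)^G .\tag{4.2}$$
This is the classical limit. Its multiplicities, and its structure constants in an orthonormal basis of modes, are the limits of those of $A$.

The centre of $\mathcal A$ is $C(G/H)$ for some closed subgroup $H$. Hence $\mathcal A=\mathrm{Ind}_H^G\mathcal B$, where the fibre $\mathcal B$ at the base point has trivial centre and an ergodic $H$-action. Ergodic actions have finite multiplicities. It remains to identify $H$ and $\mathcal B$.

### 4.2 A reflection matrix from Galois symmetry

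Call a weight *light* if its norm is $O(\log\hbar^{-1})$. A nonzero light weight $\nu$ has $0<h_\nu<1$, so $T$-invariance gives $Z_{\nu0}=Z_{0\nu}=0$. For light $V$ and $W$, Frobenius reciprocity then gives
$$\dim\mathrm{Hom}(\alpha_V^+,\alpha_W^+)=\sum_\nu N_{VW^*}^{\nu}Z_{\nu0}=\dim\mathrm{Hom}(V,W),$$
and likewise for $\alpha^-$. Both functors are thus fully faithful on light objects.

Up to an overall constant, the entries of $S$ are sums of roots of unity of order dividing $c\prod_i\kappa_i$, with $c$ fixed. By Chebyshev's estimate, some prime $\ell=O(\log\hbar^{-1})$ does not divide this number. Raising the roots of unity to the power $\ell$ replaces $\lambda+\rho$ by $\ell(\lambda+\rho)$. This takes $S$ to $\Pi S$, with $\Pi$ a signed permutation matrix [13].

The integer matrix $Z$ is unchanged by this Galois automorphism, so it commutes with $\Pi$. The weight $\Lambda=(\ell-1)\rho$ is light, and $\Pi_{0\Lambda}=1$. Therefore $Z_{\Lambda\Lambda}=Z_{00}=1$, that is, $\alpha_\Lambda^+\cong\alpha^-_\Lambda$.

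Since $\Lambda$ is regular, $V_\Lambda\otimes V_\Lambda^*$ contains $\mathfrak g$. So each fixed irreducible representation $V_\lambda$ of the adjoint group occurs in a fixed power of $V_\Lambda\otimes V_\Lambda^*$. Decomposing that power gives $\alpha_\lambda^+\cong\alpha^-_{\phi(\lambda)}$ for a unique light $\phi(\lambda)$. By $T$-invariance $h_{\phi(\lambda)}=h_\lambda$. Hence $\phi(\lambda)$ is bounded, and so constant along the ultrafilter.

Exchanging $+$ and $-$ shows that $\phi$ is a bijection, and it preserves tensor product multiplicities. Every automorphism of the representation semiring of a connected reductive group comes from a group automorphism [23]. So $\phi$ permutes the $\mathfrak g_i$, and we obtain a unitary
$$K:\alpha^+_{\mathfrak g}\to\alpha^-_{\mathfrak g}.$$

Applying $K$ to two factors gives a morphism $\alpha^+_{\mathfrak g\otimes\mathfrak g}\to\alpha^-_{\mathfrak g\otimes\mathfrak g}$, namely
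$$K^{(2)}_u=K_{u\otimes\mathfrak g}(K_u\otimes1)=(K_u\otimes1)K_{u\otimes\mathfrak g}.$$
By (3.2), the second equality is the reflection equation. It implies that $K^{(2)}$ commutes with $\beta$.

The space $\mathrm{Hom}(\Lambda^2\mathfrak g_i,\mathfrak g_i)$ is one-dimensional. So, up to a phase, there is one coisometry $b_i:\mathfrak g_i\otimes\mathfrak g_i\to\mathfrak g_i$ in $\mathcal C$ whose $\beta$-eigenvalue is near $-1$. We choose it to tend to the Lie bracket, using the Killing metric, and set $b=\bigoplus b_i$.

By full faithfulness, $K^{-1}bK^{(2)}$ comes from a morphism of $\mathcal C$. Its components have the properties that characterize the $b_i$, so they equal the $b_i$ up to phases. Rescaling $K$ by a phase on each $\mathfrak g_i$, we obtain
$$Kb=bK^{(2)}.\tag{4.3}$$

### 4.3 The stabilizer of the limit

From now on $K=K_m$. On $m\otimes W\otimes\mathfrak g$, put $K'=\beta_{W,\mathfrak g}^{-1}(K\otimes1)\beta_{W,\mathfrak g}$. In the limit this is $K$ acting on the last factor. Equation (3.2) reads $K_{m\otimes W}=MK'$. Naturality with respect to a mode $f:m\otimes W\to m$ then gives
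$$Kf-fK'=f(M-1)K'=O(\hbar).\tag{4.4}$$

The eigenvalues of $K$ may merge at several different rates, so we group them at the scale $\hbar$. Let $\Gamma$ be the group of sequences of phases modulo sequences $1+O(\hbar)$, with identity $e$. For a sequence of unitaries $U$ with boundedly many eigenvalues, let $P_\gamma(U)$ project onto the eigenvalues of class $\gamma\in\Gamma$. For bounded $R$,
$$UR-RU'=O(\hbar)\quad\Longrightarrow\quad P_\gamma(U)R-RP_\gamma(U')\to0 .\tag{4.5}$$
Indeed, the block of $R$ between eigenvalues $\zeta$ and $\zeta'$ is $O(\hbar/|\zeta-\zeta'|)$.

By (4.4) and (4.5), the limits $P_\gamma$ of the $P_\gamma(K)$ commute with every mode. Their entries are therefore central. At the base point they give an $H$-invariant orthogonal decomposition
$$\mathfrak g_{\mathbb C}=\bigoplus_\gamma\mathfrak g(\gamma).$$

This decomposition is a grading. The unitary $K_{m\otimes\mathfrak g}=K'+O(\hbar)$ commutes with $K\otimes 1$, and by (4.5) its projections tend to $1\otimes P_\delta$. So the class $\gamma\delta$ of $K^{(2)}$ contains $\mathfrak g(\gamma)\otimes\mathfrak g(\delta)$ in the limit. Applying (4.5) to (4.3) gives $[\mathfrak g(\gamma),\mathfrak g(\delta)]\subset\mathfrak g(\gamma\delta)$.

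An element of finite order in $\Gamma$ is the class of a constant root of unity. Finite subgroups of $\Gamma$ are thus cyclic, and the subgroup generated by the grading has an injective character $\chi$. Define
$$\tau=\sum_\gamma\chi(\gamma)P_\gamma .$$
This automorphism is unitary for the Killing metric, so it preserves the compact form $\mathfrak g$. It commutes with $H$, and its fixed algebra is $\mathfrak g(e)$. Hence $H\subset Z_G(\tau)$ and $\mathfrak h_{\mathbb C}\subset\mathfrak g(e)$.

For the reverse inclusion we use (4.4) at first order. Choose an eigenvalue $\zeta_\gamma$ in each class. The operator
$$Y=\sum_\gamma\frac{(\zeta_\gamma^{-1}K-1)P_\gamma(K)}{2\pi i\hbar}$$
is bounded. Multiply (4.4) by $P_\gamma(K)$ on the left and $P_\gamma(K')$ on the right, divide by $2\pi i\hbar\zeta_\gamma$, and sum over $\gamma$. Using (4.1) and the grading, the limit at the base point is
$$[Y,f]=\sum_a(T_af)\sum_\gamma P_\gamma\,\mathrm{ad}(T_a)\,P_\gamma=\sum_a(T_af)\,\mathrm{ad}(P_eT_a).\tag{4.6}$$

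If $f$ is central, the left side vanishes. The gradients $\sum_a(T_af)T_a$ of functions on $G/H$ span $\mathfrak h^\perp_{\mathbb C}$, so $P_e$ annihilates $\mathfrak h^\perp$. Comparing dimensions gives $\mathfrak h_{\mathbb C}=\mathfrak g(e)$. Therefore $G^\tau\subset H$.

For general $f$, (4.6) now says that each generator of $\mathfrak h$ acts on $\mathcal B$ as the commutator with a bounded element. So the weights of $H$ in $\mathcal B$ are bounded, and only finitely many representations occur. Each has finite multiplicity, so $\mathcal B$ is finite-dimensional. Its centre is trivial, so $\mathcal B=\mathrm{End}(E)$, and $E$ is irreducible by ergodicity. This proves (a).

### 4.4 Existence for every automorphism

We may assume that $\tau$ has finite order $r$. Elements of finite order are dense in the closure of $\langle\tau\rangle$, and those close to $\tau$ have the same fixed algebra. Write $\tau=\mathrm{Ad}\,s_0$, with $s_0$ in the coset $G\sigma$ of $G\rtimes\langle\sigma\rangle$ and $\sigma$ a diagram automorphism.

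The automorphism $\sigma$ gives a braided autoequivalence of $\mathcal C$, where $g$ acts on $\sigma V$ through $\sigma^{-1}(g)$. Every braided autoequivalence of a modular category is realized by a module category [24]. This means that there is an $\mathcal M$ with isomorphisms $K^V:\alpha^+_V\to\alpha^-_{\sigma V}$, natural and multiplicative in $V$. By polar decomposition we may take them unitary.

For any sequence of simple objects $u$, the argument of (4.4) shows that the limits of the $K^V_u$ have central entries. By Tannaka duality, their value at the base point is an element $s\in G\sigma$ commuting with $H$. For irreducible $V\cong\sigma V$, the number $\mathrm{tr}\,K_u^V$ tends to the normalized twining character of $V$ at $s$. For the adjoint representation we get a $K$ satisfying (4.3) and tending to $\mathrm{Ad}\,s$.

We first show that these limits $s$ are dense. For irreducible $V\cong\sigma V$, set
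$$I_V=\sum_u(\dim_qu)^2\,\mathrm{tr}\,K^V_u,$$
summed over the simple objects of $\mathcal M$. Replace $u$ by $u\otimes W$ in the trace. Decomposing $u\otimes W$ into simple objects multiplies the unnormalized sum by $\dim_qW$. Using (3.2) instead multiplies it by the value of a $W$ loop encircling $V$. For $V\neq\mathbf 1$ these two numbers differ for some $W$, by modularity. Hence $I_V=0$.

A real combination $\varphi$ of twining characters defines a function $\varphi(u)$ through the real parts of these traces. We have just shown that its weighted mean over $u$ equals its Haar mean over $G\sigma$. Such functions are dense in the invariant continuous functions on $G\sigma$. Given an open set of classes, choose $\varphi$ negative outside it and of positive mean. Objects $u$ with $\varphi(u)$ at least the mean then have their limit $s$ in that set.

Next we move exactly onto the class of $s_0$. Only finitely many classes satisfy $(\mathrm{Ad}\,s)^r=1$. Fix $\varphi$ positive on the class of $s_0$ and negative on the others. Among the simple objects with $\varphi(u)\ge0$, let $m$ minimize
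$$L(u)=\mathrm{tr}\,|K_u^r-1|^2 .$$
By density $L(m)\to0$. The limit $s$ is therefore conjugate to $s_0$, and we may take $s=s_0$. The simple summands of $m\otimes\mathfrak g$ have the same limiting class, so they also satisfy $\varphi\geq 0$.

We claim that $\epsilon=\|K^r-1\|$ is $O(\hbar)$. Suppose instead that $\epsilon/\hbar\to\infty$. Then
$$\lim\frac{K^r-1}{\epsilon}=\sum_\gamma\xi_\gamma P_\gamma,\qquad \xi_\gamma=\lim\frac{\zeta_\gamma^r-1}{\epsilon}.$$
The $\xi_\gamma$ are imaginary and additive in $\gamma$. So this limit is a nonzero derivation $i\,\mathrm{ad}\,y$, with $y$ Hermitian and fixed by $H$ and $\tau$. Put
$$y'=\sum_aT_a\,\mathrm{tr}(\mathrm{ad}\,y\;\mathrm{ad}\,T_a).$$
This element is also nonzero, Hermitian and $H$-invariant. Since $\mathrm{ad}\,y'$ is traceless, it has a negative eigenvalue $-\eta$. Lift the corresponding spectral projection to projections $p\in\mathrm{End}(m\otimes\mathfrak g)$.

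The weighted mean of $L$ over the summands of $p$ is
$$\bar L=\frac{\mathrm{tr}\big((p\otimes1)\,|(MK')^r-1|^2\big)}{\mathrm{tr}\,p}.$$
With $M$ replaced by $1$, this equals $L(m)$ exactly, since the closed last line then slides off the line carrying $p$. Expanding with (4.1),
$$(MK')^r=K'^r+2\pi i\hbar\sum_{j=0}^{r-1}\tau^j\,t\,\tau^{-j}+o(\hbar),$$
where $\tau$ acts on the last factor. Therefore
$$\frac{\bar L-L(m)}{\hbar\epsilon}\to-4\pi r\eta<0 .$$
This contradicts the minimality of $L(m)$ and proves the claim.

Thus $K^r=1+O(\hbar)$. Every class $\gamma$ that occurs is that of an $r$-th root of unity, so $\mathfrak g(e)$ is the whole fixed algebra of $\tau$. Section 4.3 gives $\mathfrak h=\mathfrak g^\tau$. Since $H$ commutes with $s_0$ and $G^\tau$ is connected, $H=G^\tau$.

Finally, if $\pi_1(H)$ has no torsion, $E$ lifts to an ordinary representation. The trivial representation then occurs in $E\otimes V$ for some $V$. Lifting its projection gives a simple summand of $m\otimes V$ whose algebra tends to $C(G/H)$. This proves (b).

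## 5. Quantum horizons for other backgrounds

### 5.1 A test on the Kaluza-Klein spectrum

The comparison with field theory in [3,4] uses only the spectrum. So suppose merely that the multiplicities of a sequence of quantum homogeneous spaces tend to those of $G/H'$. By (a), for every character $\chi_\lambda$ of $G$,
$$\int_{H'}\chi_\lambda=\int_H\chi_\lambda\,|\chi_E|^2 .\tag{5.1}$$
The two measures have the same image in the space of conjugacy classes of $G$. Comparing their supports shows that every element of $H'$ is conjugate into $H$. Near the identity $|\chi_E|^2>0$, so $\mathfrak h'$ and $\mathfrak h$ also have conjugate Cartan subalgebras.

A Cartan subalgebra of $\mathfrak g^\tau$ is conjugate to $\mathfrak t^\sigma$, the part of a Cartan subalgebra of $\mathfrak g$ fixed by the diagram automorphism $\sigma$ in the class of $\tau$. We obtain a necessary condition: *the Cartan subalgebra of the stabilizer must be conjugate to some $\mathfrak t^\sigma$.*

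### 5.2 Spheres and hidden symmetry

Apart from $Spin(d)$, the semisimple groups acting transitively on spheres are $SU(n)$, $Sp(n)$, $Sp(n)\times Sp(1)$ with $n\ge2$, $G_2$, $Spin(7)$ and $Spin(9)$ [25].

The symplectic groups, $Spin(7)$ and $Spin(9)$ fail the test. They have no diagram automorphisms, and their stabilizers have lower rank.

For $SU(n)$ the stabilizer has rank $n-2$, which must equal $\lfloor n/2\rfloor$. This leaves $n=3$ and $n=4$. For $n=4$, elements of $\mathfrak t^\sigma$ have eigenvalues in opposite pairs, which is not true of a generic element of $\mathfrak{su}(3)$.

The remaining cases, $SU(3)/SU(2)$ and $G_2/SU(3)$, are twisted conjugacy classes and occur by (b). By section 3.3, the quantum $SU(3)/SU(2)$ must have $z\wedge z$ equal to a nonzero multiple of $\bar z$, so it is not the sphere of [21]. In dimension seven and above, only the full orthogonal symmetry allows a truncation.

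### 5.3 Horizons in five and seven dimensions

A twisted conjugacy class is a product over the cycles of simple factors permuted by $\tau$. The factors of positive dimension at most five are:

- $S^2$ for $SU(2)$;
- $S^3$ and $T^{1,1}$ for $SU(2)^2$;
- $CP^2$, $S^5$ and $SU(3)/SO(3)$ for $SU(3)$;
- $S^4$ for $Spin(5)$, and $S^5$ for $Spin(6)$.

Up to finite quotients, a five-dimensional limit is therefore $S^5$, $T^{1,1}$, $S^3\times S^2$ or $SU(3)/SO(3)$. Part (b) realizes the first three as commutative limits. In particular, $T^{1,1}$ is the only $T^{a,b}$ that can be quantized with $SU(2)^2$ symmetry.

Consider next the Hopf quotients $S^5/Z_n$ with $SU(3)$ symmetry. The stabilizer has rank one, so $\tau$ is outer. Elements of $G^\tau$ are then conjugate to their complex conjugates, so they have an eigenvalue $1$. Since $\tau$ inverts the centre $Z_3$, we have $Z_G(\tau)=Z_3\cdot G^\tau$. Every element of $H$ therefore has a cube root of unity among its eigenvalues.

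The stabilizer of $S^5/Z_n$ contains elements with one eigenvalue $e^{2\pi i/n}$ and the other two generic. By section 5.1, $n=1$ or $3$. The case $n=3$ occurs, as the triality-zero subalgebra of the case $n=1$.

For the standard seven-dimensional horizons [26], the results are as follows.

| Horizon | $G$ | Result |
|---|---|---|
| round $S^7$ | $Spin(8)$ | occurs, with spectrum (3.7) |
| $S^7/Z_n$ (Hopf) | $SU(4)$ | excluded, as for $SU(4)/SU(3)$ |
| squashed $S^7$ | $Sp(2)\times Sp(1)$ | excluded: the stabilizer has lower rank |
| $V_{5,2}$ | $Spin(5)$ | excluded: the stabilizer has lower rank |
| $Q^{111}$ | $SU(2)^3$ | excluded |
| $M^{111}$, $N^{010}$ | $SU(3)\times SU(2)$ | excluded |

In the last two rows the stabilizer has rank two. Any $\mathfrak t^\sigma$ of rank two contains the Cartan subalgebra of an $SU(2)$ factor of $G$, and these stabilizers do not. The horizon $S^4$ of $AdS_7$ is the case $d=5$ of section 3.2.

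## 6. Conclusions

The root-of-unity sphere proposed for $\mathcal N=4$ super Yang-Mills exists as a unitary algebra. It is fixed uniquely by its $SO_q(6)$ relations, and its spectrum is exactly that of the independent chiral primaries. The same construction works for $S^4$ and $S^7$.

The mechanism is not universal. Up to finite quotients and matrix factors, the spaces it produces are exactly the twisted conjugacy classes. These include $T^{1,1}$ and exclude several supersymmetric $AdS_4$ horizons. For those backgrounds, finite $N$ effects cannot be described by an algebra of modes in the fusion category of the semisimple isometry group.

We have not determined which groups between $G^\tau$ and $Z_G(\tau)$ occur in general, or shown that $E$ can be removed when $\pi_1(G^\tau)$ has torsion. The $AdS$ factor and any abelian isometries are left undeformed. The $\mathcal N=2$ orbifolds of [4] are not homogeneous, so their twisted sectors lie outside this classification.
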